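# Weak Noise Can Suppress Chaotic Phase Diffusion by an Unbounded Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldobin argued, from the weights of unstable periodic orbits and from simulations, that weak noise can make chaotic dynamics more regular. We prove this effect and find its exact asymptotic size for Lorenz-type maps whose singular values pass close to a saddle-node point. Let δ be the distance to the bifurcation, *a* the noise amplitude and ν the saddle index. The variance of long time averages diverges as $(\delta+a^{4/3})^{1/(2\nu)-1}$ for $\nu>1/2$, diverges logarithmically for $\nu=1/2$, and has a finite limit for $\nu<1/2$. For the mapping simulated by Goldobin, the phase diffusion coefficient equals $2\pi^2\ln[1/(\delta+a^{4/3})]+O(1)$, and we determine the bounded term up to an additive constant and a vanishing error. Arbitrarily weak noise can thus remove an arbitrarily large fraction of the disorder. The effect has a threshold: noise of amplitude comparable to $\delta^{3/4}$ at first increases the disorder.

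## 1 Introduction

Stochastic resonance [1], coherence resonance [2] and noise-induced order [3,4] show that random forcing can organize a nonlinear system. Goldobin [5] proposed a further mechanism. A few weakly unstable orbits carry a disproportionate weight in a chaotic attractor, and noise lowers that weight. His theory is qualitative. His simulations show reductions by factors of 3 and 5 in the Lorenz system. They also show regularization near $\rho=1/4$ in the noisy Lyubimov–Zaks mapping [6]

$$x_{n+1}=\operatorname{sgn}(x_n)\big(\sqrt{|x_n|}-\rho\big)+a\zeta_n,\qquad t_{n+1}=t_n+1+\ln(\rho/|x_n|).\tag{1}$$

Here each iteration advances the oscillation phase by $2\pi$, and $\zeta_n$ is uniform with zero mean and unit variance.

Several ingredients of the problem are known. At $\rho=1/4$, $a=0$, the map (1) is a rescaling of one studied by Cristadoro, Haydn, Marie and Vaienti [7], who proved a limit theorem with the anomalous normalization $\sqrt{n\ln n}$. The scale $a\sim\delta^{3/4}$ for a noisy passage through a saddle-node goes back to [8,9]. Passage times of the associated diffusion are analysed in [10,11]. Floriani, Mannella and Grigolini [12] argued that noise turns anomalous diffusion into normal diffusion.

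The closest rigorous results with noise that we know are the following. Shen and van Strien [13] proved stochastic stability of maps with a neutral fixed point. Lírio, Nisoli and Galatolo [14] used certified computation at fixed noise amplitudes to prove that the asymptotic variance of a noisy logistic map is not monotone in the amplitude. We know of no earlier result that gives the size of the reduction relative to the noise-free chaotic system.

For the phase diffusion coefficient of (1) we prove

$$D=2\pi^2\ln\frac{1}{\rho-1/4+a^{4/3}}+O(1),\tag{2}$$

uniformly for small $\rho-1/4\ge0$ and $a\ge0$, not both zero. Theorem 2 sharpens the error to $o(1)$. Theorem 1 covers a class of maps with any saddle index in $(0,1)$ and general even observables. For $\nu>1/2$ the suppression follows a power law.

We first estimate the lengths of laminar epochs, which are the source of the inhomogeneity. Next we control the natural measure uniformly in the noise. We then compute the variance of time averages and apply the result to (1).

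## 2 Inhomogeneity of the laminar epochs

Consider

$$x_{n+1}=\operatorname{sgn}(x_n)\,[g(|x_n|)-\delta]+a\zeta_n,\qquad \delta\ge0,\ a\ge0,\tag{3}$$

under the following assumptions.

* The function $g$ is continuous on $[0,x_*+\eta]$ for some $x_*,\eta>0$. On $(0,x_*+\eta]$ it is $C^3$, with $g'>0$ and $g''<0$.
* $g(0)=-x_*$, $g(x_*)=x_*$, $g'(x_*)=1$ and $g''(x_*)=-2$. The last condition only fixes the unit of length.
* $g'(x)\sim A\nu x^{\nu-1}$ as $x\to0$, where $A>0$ and $0<\nu<1$.
* The $\zeta_n$ are independent and identically distributed, symmetric, bounded by $K$, of unit variance, and have a density of bounded variation.

Mapping (1) has $g=\sqrt x-1/4$, $x_*=1/4$, $A=1$ and $\delta=\rho-1/4$. An example for any ν is $x_*=\nu/2$ and $g(x_*u)=x_*\{-1+[u^\nu+(1-2\nu)u]/(1-\nu)\}$.

By symmetry, $|x_n|$ is a Markov chain. From now on $x_n$ denotes this chain:

$$x_{n+1}=|z_n|,\qquad z_n=g(x_n)-\delta+a\zeta_n .$$

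An *epoch* is a stay of (3) on one side of the origin. It ends at the first $n$ with $z_n<0$, and its length is $R=n+1$. Put

$$y=x_*-x,\qquad v=x-g(x)+\delta=\delta+y^2+O(|y|^3),\qquad \ell=(\delta+a^{4/3})^{1/2}.$$

We take $\ell$ small, and positive unless stated otherwise. Constants $C$, $c$ and those implied by $O(\cdot)$ and $\asymp$ do not depend on δ or $a$. Note that $a\le\ell^{3/2}$.

For a large constant $C_0$ and $\varepsilon=C_0(\delta+\sqrt a)$, the interval $I=[0,x_*+\varepsilon]$ is invariant. Indeed, $g(x_*+\varepsilon)\le x_*+\varepsilon-\varepsilon^2/2$, while $z_n\ge-x_*-\delta-Ka$. We work on $I$.

Write $GF(x)=\mathbb E_x\sum_{n<R}F(x_n)$. Since $z_n=x_n-v(x_n)+a\zeta_n$, optional stopping gives

$$Gv\le C.\tag{4}$$

We compare epochs with the diffusion $dY=(\delta+Y^2)\,dt+a\,dW_t$. Its generator is $\mathcal A=\frac{a^2}{2}\partial_y^2+(\delta+y^2)\partial_y$. Define

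$$q_F(y)=\int_0^\infty F\Big(y-\frac{a^2t}{2}\Big)e^{-B}\,dt,\qquad B=t\Big[\delta+\Big(y-\frac{a^2t}{4}\Big)^2+\frac{a^4t^2}{48}\Big],\qquad \mathcal TF(y)=\int_y^\infty q_F .\tag{5}$$

Because $(\frac{a^2}{2}\partial_y+\partial_t)B=\delta+y^2$, we have $\mathcal A\mathcal TF=-F$.

Set $T_1=\mathcal T1$ and $T_2=2\mathcal TT_1$. These are the classical quadratures for the first two moments of the explosion time of $Y$. For $s>0$ they satisfy

$$T_k(sy;s^2\delta,s^{3/2}a)=s^{-k}\,T_k(y;\delta,a).\tag{6}$$

The estimates use two local scales,

$$\lambda=\sqrt{\ell^2+y^2},\qquad \mu=\ell+y+\lambda\asymp\ell+\max(y,0).$$

On $I$ we have $y\ge-C\ell^{3/4}$, and hence $\lambda\le C\mu^{1/2}$.

**Lemma 1.**

(a) $0<T_2\le C\mu^{-2}$ and $|T_2'|\le C\mu^{-3}$. For $y\ge\ell$, $T_2=y^{-2}[1+O(\ell^2/y^2)]$.

(b) For each fixed $j>-1$, $G\mu^{-j}\le C\mu^{-j-1}$ on $I$.

(c) If $\psi=b+O(\mu^{1/2})$ on $I$, with $b$ a bounded constant, then $2G(\psi\,G\psi)=b^2T_2+O(\mu^{-3/2})$.

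*Proof.* Say that $F$ has order $j$ if $|F^{(i)}|\le C\mu^{-j}\lambda^{-i}$ on $\mathbb R$ for $i=0,1,2$. The function $\mu^{-j}$ has order $j$, since $0<\mu'\le\mu/\lambda$ and $0<\mu''\le\mu/\lambda^2$.

In (5), put $\xi=t\lambda(y)^2$. The inequality $a^4t^3\ge a^{4/3}t-1$ gives $B\ge c\xi-C$. Also

$$|\partial_yB|\le C(\xi+\xi^2)/\lambda,\qquad \partial_y^2B=2\xi/\lambda^2 .$$

The shift $a^2t/2$ is at most $\ell\xi$, so it changes λ and μ by a factor of at most $1+2\xi$. Differentiating under the integral, we find for $F$ of order $j>-1$ that

$$|q_F^{(i)}|\le C\mu^{-j}\lambda^{-2-i}\quad(i=0,1,2),\qquad |\mathcal TF|\le C\mu^{-j-1}.\tag{7}$$

Thus $\mathcal TF$ has order $j+1$, which gives the first two bounds in (a). For the third, apply $q_F=(F-a^2q_F'/2)/(\delta+y^2)$ and (7), first to $F=1$ and then to $F=2T_1$.

Now let $T=\mathcal TF$ and $y\le r$, with $r$ small and fixed. One step changes $y$ by $v-a\zeta=O(\lambda^{3/2})$, so λ and μ change by bounded factors. Taylor's formula and (7) give

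$$\mathbb E\,T(y+v-a\zeta)-T(y)=\mathcal AT+O\big(\mu^{-j}(\lambda+a^3\lambda^{-4})\big)=-F+O(\mu^{1/2-j}).\tag{8}$$

Stop the chain when $y$ first exceeds $r$. After that, $y$ grows by a fixed positive amount at each step. Only a bounded number of steps remain in the epoch, and $F$ and $T$ are bounded along them.

For $F=\mu^{-j}$ and $r$ small, the right side of (8) is at most $-F/2$. Since $T\ge0$, optional stopping gives $GF\le2T+C$, which proves (b).

For general $F$ of order $j\ge0$, (8) and (b) then give $GF=\mathcal TF+O(\mu^{-j-1/2})$. Hence $G\psi=bT_1+O(\mu^{-1/2})$ and $\psi\,G\psi=b^2T_1+O(\mu^{-1/2})$. Applying $2G$ proves (c). ∎

In particular $G1\le C/\ell$. Markov's inequality and the Markov property give

$$\mathbb P_x(R>n)\le2e^{-c\ell n}.\tag{9}$$

Noise therefore cuts off the long epochs at the length $a^{-2/3}$, however small δ is. This is a precise counterpart of the loss of weight of atypical orbits proposed in [5].

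## 3 Effect of noise on the natural measure

The cutoff (9) does not by itself control correlations between epochs. For that we need a Lasota–Yorke inequality [15] that is uniform in δ and $a$. The difficulty is that noisy orbits enter the contracting region $x>x_*$. We handle it by weighting the variation with the local velocity.

Let $J=1/g'$. This function increases from $J(0)=0$, and $J\asymp x^{1-\nu}$. If $x_n$ has density $w$, then $z_n$ has density $\mathcal Mw$. It is obtained by taking $(Jw)\circ g^{-1}$, shifting it by $-\delta$ and convolving with the law of $a\zeta$. For $x>0$ define

$$\mathcal L_+w(x)=\mathcal Mw(x),\qquad \mathcal Ew(x)=\mathcal Mw(-x),$$

$$\mathcal L=\mathcal L_++\mathcal E,\qquad \mathcal G=\sum_{n\ge0}\mathcal L_+^n,\qquad \mathcal Q=\mathcal E\mathcal G .$$

Here $\mathcal L$ is the transfer operator of the chain, and $\mathcal G$ is dual to $G$. The operator $\mathcal Q$ carries the density at the start of one epoch to the density at the start of the next. It is positive and preserves integrals.

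Functions on $I$ are extended by zero to the right. We write $|dw|$ for the variation measure on $(0,\infty)$, $\|w\|$ for its total mass, and

$$\mathcal N(w)=\int(v+a)\,|dw|+\|w\|_1\le C\|w\|.$$

Fix $x_1<x_*$ close to $x_*$, with $g(x_1)>0$. Epochs can end only from $[0,x_1]$.

**Lemma 2.** There is $\theta<1$ such that, for $w$ of bounded variation and $u=\mathcal Gw$,

$$\|\mathcal Qw\|\le\theta\|w\|+C\|w\|_1,\tag{10}$$

$$\|\mathcal Qw\|+|du|(0,x_1]+\sup_{[0,x_1]}|u|\le C\mathcal N(w),\tag{11}$$

$$\mathcal N(u)\le C(\|w\|+\|u\|_1).\tag{12}$$

*Proof.* Write $u=w+u_1$ with $u_1=\mathcal L_+u$. Convolution with the noise density gives $a\|u_1\|\le C\|u\|_1$. For $a=0$ the series for $u$ is finite, so $\|u_1\|<\infty$ in both cases.

For a continuous weight $W\ge0$, put $\overline W(x)=\mathbb E\,W(g(x)-\delta+a\zeta)$. Since $J(0)=0$, no boundary term arises at the origin, and

$$\int W\,|d\mathcal Mu|\le\int\overline W\,|d(Ju)| .$$

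Splitting the left side at zero and using the product rule, we obtain

$$\int_{z<0}W\,|d\mathcal Mu|+\int(W-J\overline W)\,|du_1|\le\int J\overline W\,|dw|+\int J'\,\overline W\,|u|\,dx .\tag{13}$$

*First weight.* Take $V(z)=g^{-1}(z+\delta)-z$, with $g^{-1}=0$ to the left of $-x_*$. This function is nonnegative, convex and Lipschitz, and it decreases strictly for $z\le x_*-\delta$. The first term of (13) is therefore at least $V(0)\|\mathcal Qw\|$.

We have $\overline V=v+O(a)$ on $I$. For $x\ge x_1$ we have $\overline V=v+O(a^2)$, because the noise is centred. Convexity of $g^{-1}$ gives

$$V(x)=g^{-1}\big(g(x)+v\big)-x\ge Jv,$$

with a uniform gap on $[0,x_1]$. So for some $\gamma>0$ and $\theta_0<1$, on $I$,

$$V-J\overline V\ge\gamma\mathbf 1_{[0,x_1]}-Ca^2,\qquad J\overline V\le\theta_0V(0),\qquad J\overline V\le C(v+a).\tag{14}$$

The error term costs $a^2\|u_1\|\le Ca\|u\|_1\le C\|w\|_1$, since $G1\le C/\ell$. Together with (4), the same bound gives $\int(v+a)|u|\le C\|w\|_1$.

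Let $S=\sup_{[0,x_1]}|u|$. For small $r>0$, splitting at $x=r$ bounds the last term of (13) by $CJ(r)S+C_r\|w\|_1$. Moreover,

$$S\le|du_1|(0,x_1]+|dw|(0,x_1]+C\|w\|_1 .$$

Choosing $r$ small, we get

$$V(0)\|\mathcal Qw\|+\frac\gamma2\,|du_1|(0,x_1]\le\int J\overline V\,|dw|+CJ(r)\,|dw|(0,x_1]+C_r\|w\|_1 .$$

The second inequality in (14) now gives (10), and the third gives (11).

*Second weight.* In the coordinate $y$, take $W=2s-y$ with $s=\sqrt{\delta+y^2}$. It is nonnegative and has Lipschitz constant 3. Since $J=1-2y+O(y^2)$, for $x\ge x_1$ we find

$$J\overline W-W=-s^2-2y(s-y)+O(s^3+a).$$

For $y\ge0$ the middle term is nonpositive. For $y<0$ it is at most $s^2/2+8y^2$, and $y^2\le\varepsilon^2=O(s^3+a)$. Thus $W-J\overline W\ge v/3-Ca$ for $x\ge x_1$, if $x_1$ is close enough to $x_*$. Inserting this in (13) gives

$$\int_{x>x_1}v\,|du_1|\le C\big(\|w\|+a\|u_1\|+|du_1|(0,x_1]+S+\|u\|_1\big).$$

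With (11) and $a\|u_1\|\le C\|u\|_1$, this proves (12). ∎

We next let $\ell\to0$. A subscript 0 on an operator or a density refers to $\delta=a=0$, where the state space is $[0,x_*]$.

Let $\mathcal C$ consist of the absolutely continuous functions with compact support in $[0,x_*)$. For $w\in\mathcal C$, the series $\mathcal Gw$ has a bounded number of terms. Translations are continuous in $W^{1,1}$, so

$$\|\mathcal Gw-\mathcal G_0w\|+\|\mathcal Qw-\mathcal Q_0w\|\to0\qquad(w\in\mathcal C).\tag{15}$$

The class $\mathcal C$ is dense in $L^1[0,x_*]$. Using (4) and $\|\mathcal Qw\|_1\le\|w\|_1$, we obtain:

**(C)** If $w\to w_0$ in $L^1$ as $\ell\to0$, then $\mathcal Qw\to\mathcal Q_0w_0$ in $L^1$, and $\mathcal Gw\to\mathcal G_0w_0$ in $L^1[0,x']$ for every $x'<x_*$.

By lower semicontinuity of the variation, (10) and (11) also hold at $\ell=0$.

**Lemma 3.** There is $\vartheta<1$ such that $\|\mathcal Q^kw\|\le C\vartheta^k\|w\|$ for all small $\ell\ge0$ and all $w$ with $\int w=0$.

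*Proof.* We follow the perturbation scheme of [16]. The operator $\mathcal Q_0$ belongs to a map with countably many monotone branches. Each branch covers $(0,x_*)$, with slope at least $g'(g^{-1}(0))>1$ in modulus. A nonzero $w\ge0$ of bounded variation is positive on an interval, and that interval contains a cylinder. Hence $\mathcal Q_0^kw>0$ almost everywhere for large $k$.

Let $\int w=0$. By (10), the sequence $\mathcal Q_0^kw$ has an $L^1$ limit point $w'$ of bounded variation, and $\|\mathcal Q_0^kw'\|_1$ is independent of $k$. If $w'\ne0$, the images of its positive and negative parts eventually overlap, which lowers this norm. So $\mathcal Q_0^kw\to0$ in $L^1$. The convergence is uniform on the $L^1$-compact set $\{\|w\|\le1,\ \int w=0\}$.

Given $\epsilon>0$, compactness and (C) therefore provide $m$ such that $\|\mathcal Q^mw\|_1\le\epsilon\|w\|$ for all small $\ell$. Iterating (10) gives $\|\mathcal Q^{k+m}w\|\le C(\theta^k+\epsilon)\|w\|$, with $C$ independent of $m$. Choose ε small and then $k$ large to make this factor at most $1/2$. ∎

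Put $\Lambda=1+|\ln x|$. An epoch that ends at $x$ is followed by one that starts at

$$y=x_*+g(x)+O(\ell^{3/2}),\qquad\text{where }\mu\asymp\ell+x^\nu.\tag{16}$$

Suppose that $|w|\le C\mathcal E\Lambda$, and fix $j>0$ with $(1+j)\nu<1$. Lemma 1(b) and (16) give

$$\int\mu^{-j}|\mathcal Gw|\le C\int_0^{x_1}\Lambda\,x^{-(1+j)\nu}dx\le C .$$

So $\mathcal Gw$ has uniformly small mass near $x_*$. With (C), this yields:

**(T)** If $|w|\le C\mathcal E\Lambda$, then $\|\mathcal Gw\|_1\le C$. If also $w\to w_0$ in $L^1$, then $\mathcal Gw\to\mathcal G_0w_0$ in $L^1$.

**Lemma 4.** The chain has a unique stationary density $p$, and $\mathcal N(p)\le C$. As $\ell\to0$, $p\to p_0$ in $L^1$ and uniformly on $[0,x_1]$. On that interval $p_0$ is continuous and positive.

*Proof.* By Lemma 3, $\mathcal Q$ has a fixed density $h$ with $\|h\|\le C$. It attracts every density in $L^1$. By (11), $h=\mathcal E\mathcal Gh\le C\mathcal E\Lambda$, so $1\le\|\mathcal Gh\|_1\le C$.

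The density $p=\mathcal Gh/\|\mathcal Gh\|_1$ is stationary. Conversely, any stationary density $p'$ satisfies $p'=\mathcal G\mathcal Ep'$. Then $\mathcal Ep'$ is fixed by $\mathcal Q$, and so $p'=p$. The bound on $\mathcal N(p)$ follows from (12).

The closure of $\mathcal C$ in $\|\cdot\|$ consists of the absolutely continuous functions that vanish for $x\ge x_*$. It is invariant under $\mathcal Q_0$, so it contains $h_0$. By (10), (15) and density, $\|(\mathcal Q-\mathcal Q_0)h_0\|\to0$. Lemma 3 gives

$$\|h-h_0\|=\Big\|\sum_{k\ge0}\mathcal Q^k(\mathcal Q-\mathcal Q_0)h_0\Big\|\to0 .$$

By (11), (15) and density, $\mathcal Gh\to\mathcal G_0h_0$ uniformly on $[0,x_1]$, and the limit is continuous there. Convergence in $L^1$ follows from (T).

Finally, the cylinder argument of Lemma 3 shows that $h_0>0$ on $(0,x_*)$. Hence $\mathcal G_0h_0\ge(Jh_0)\circ g^{-1}>0$ on $[0,x_1]$. ∎

Lemma 4 also shows that the Lyapunov exponent $\int p\ln g'$ tends to $\int p_0\ln g'>0$. The ordering found below therefore occurs while the dynamics remains chaotic.

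## 4 Effect of noise on the variance of time averages

Let $\phi\in C^1(0,x_*+\eta]$ satisfy $|\phi'(x)|\le C/x$. This includes the logarithmic return time in (1). In the stationary regime, define

$$\sigma^2(\delta,a)=\lim_{N\to\infty}N\operatorname{var}\Big(\frac1N\sum_{n<N}\phi(x_n)\Big),\qquad b=\phi(x_*)-\int\phi\,p_0 .$$

The constant $b$ is nonzero for generic φ, and for every strictly monotone φ.

The answer is expressed through two scaling functions:

$$M(\delta,a)=\int_0^\infty T_2(x^\nu)\,dx\quad(\nu>1/2),\qquad \Psi(\delta,a)=\lim_{X\to\infty}\Big[\int_0^XT_2(\sqrt x)\,dx-\ln X\Big].$$

By Lemma 1(a) and dominated convergence, both are finite and continuous away from the origin. By (6),

$$M(\delta,a)=\ell^{1/\nu-2}M\Big(\frac\delta{\ell^2},\frac a{\ell^{3/2}}\Big)\asymp\ell^{1/\nu-2},$$

$$\Psi(\delta,a)=\ln\ell^{-2}+\Psi\Big(\frac\delta{\ell^2},\frac a{\ell^{3/2}}\Big)=\ln\ell^{-2}+O(1).\tag{17}$$

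**Theorem 1.** For all small $\ell>0$, the variance $\sigma^2$ exists, and it is the variance in the central limit theorem for φ. As $(\delta,a)\to(0,0)$ in any manner:

(i) if $\nu<1/2$, then $\sigma^2$ tends to a finite limit, which is independent of the manner of approach;

(ii) if $\nu=1/2$, then $\sigma^2=\big[p_0(0)A^{-2}b^2+o(1)\big]\ln\dfrac1{\delta+a^{4/3}}$;

(iii) if $\nu>1/2$, then $\sigma^2=\big[p_0(0)A^{-1/\nu}b^2+o(1)\big]M(\delta,a)$.

*Proof. Step 1: the Poisson equation.* Suppose that $\int w=0$ and $\|\mathcal Qw\|<\infty$. Set

$$\omega=\sum_{k\ge1}\mathcal Q^kw,\qquad U=\mathcal G(w+\omega).\tag{18}$$

Then $\|\omega\|\le C\|\mathcal Qw\|$, $\mathcal EU=\omega$ and $U-\mathcal LU=w$.

We apply this to $w=\hat\phi p$, where $\hat\phi=\phi-\int\phi p$. Fix $x_0>0$ with $g(x_0)<0$, so that every epoch ends at once from $[0,x_0]$. Write $\hat\phi=\phi_s+\phi_r$, where $\phi_s$ is φ times a smooth cutoff supported in $[0,x_0]$ and equal to 1 near 0.

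The regular part $\phi_r$ is bounded in $C^1$, so $\mathcal N(\phi_rp)\le C$. For the singular part, $\mathcal G(\phi_sp)=\phi_sp$. The function $J\phi_s$ has bounded variation, because $J$ is increasing and $J\asymp x^{1-\nu}$. Hence $\|\mathcal Q(\phi_sp)\|\le\|J\phi_sp\|\le C$. By (11),

$$\|\omega\|\le C,\qquad |U|\le C\Lambda\ \text{ on }[0,x_1],\qquad |\omega|=|\mathcal EU|\le C\mathcal E\Lambda .\tag{19}$$

*Step 2: the variance formula.* Fix $\ell>0$. The operator $\psi\mapsto\mathcal L_+^n(\psi p)/p$ is the adjoint in $L^2(p)$ of $F\mapsto\mathbb E_x[F(x_n);R>n]$. By Cauchy–Schwarz its norm is at most $\sup_x\mathbb P_x(R>n)^{1/2}$, which is summable by (9).

Since $p\ge c$ on $[0,x_1]$, (19) gives $|\omega|\le C\mathcal L(\Lambda p)$. Thus $w/p$ and $\omega/p$ belong to $L^2(p)$, and so does $\chi=U/p$.

Let $P^*\psi=\mathcal L(\psi p)/p$ be the transition operator of the reversed chain. Then $\hat\phi=\chi-P^*\chi$, and we can use the martingale decomposition of Gordin and Lifšic [17]:

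$$\sum_{n=1}^N\hat\phi(x_n)=\sum_{n=1}^N\big[\chi(x_{n-1})-P^*\chi(x_n)\big]+\chi(x_N)-\chi(x_0).$$

In this display $x_0$ is the initial state of the chain. The brackets are square-integrable reversed martingale differences. They are stationary, and ergodic by uniqueness of $p$. This gives the central limit theorem, with

$$\sigma^2=\int\big[\chi^2-(P^*\chi)^2\big]p=2\int\hat\phi\,U-\int\hat\phi^2p .$$

*Step 3: the bounded terms.* Inserting (18), we obtain

$$\sigma^2=2\int\phi_r\,\mathcal G(\phi_rp)+\Big\{2\int\phi_s\,\mathcal G(\phi_rp)+2\int\hat\phi\,\phi_sp+2\int\hat\phi\,\mathcal G\omega-\int\hat\phi^2p\Big\}.$$

Each term in braces has a finite limit as $\ell\to0$. For the second and fourth terms this follows from Lemma 4. For the first, $\mathcal G(\phi_rp)$ is bounded on $[0,x_1]$ by (11), and it converges in $L^1$ there by (C).

For the third term, each $\mathcal Q^kw$ converges in $L^1$ by (C). Lemma 3 dominates the series, so ω converges in $L^1$. By (19) and (T), $\mathcal G\omega$ converges in $L^1$, and by (11) it is bounded on $[0,x_1]$.

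*Step 4: the main term.* Put $\Gamma=2G(\phi_r\,G\phi_r)$ and $b_\ell=\hat\phi(x_*)$, so that $b_\ell\to b$. Duality and $p=\mathcal G\mathcal Ep$ give

$$2\int\phi_r\,\mathcal G(\phi_rp)=\int\Gamma\,\mathcal Ep=\int_0^{x_1}p\,\Theta\,dx,\qquad \Theta(x)=\mathbb E_x[\Gamma(-z_0);\,z_0<0].$$

We have $\phi_r=b_\ell+O(|y|)=b_\ell+O(\mu^{1/2})$. Lemma 1(a), Lemma 1(c) and (16) imply

$$\Theta(x)=b_\ell^2\,T_2\big(x_*+g(x)\big)\mathbf 1_{[0,x_0]}+O\big((\ell+x^\nu)^{-3/2}\big).$$

Consequently,

$$\sigma^2=b_\ell^2\int_0^{x_0}p(x)\,T_2\big(x_*+g(x)\big)\,dx+\mathcal R,\qquad |\mathcal R|\le C\int_0^{x_1}(\ell+x^\nu)^{-3/2}dx .\tag{20}$$

Consider any $x>0$ whose orbit at $\ell=0$ avoids the origin. This excludes only a countable set. For such $x$, $\Theta(x)$ involves a bounded number of steps and converges as $\ell\to0$. Also $T_2(y)\to y^{-2}$ for $y>0$. By dominated convergence,

$$\mathcal R\text{ has a finite limit when }\nu\le1/2.\tag{21}$$

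For $\nu<1/2$, the integrand in the first term of (20) is dominated by $Cx^{-2\nu}$. That integral therefore converges too, which proves (i).

For $\nu\ge1/2$, the quantity $Z=\int_0^{x_0}(\ell+x^\nu)^{-2}dx$ diverges as $\ell\to0$, and $\mathcal R=o(Z)$. As $x$ and $\ell$ tend to zero, $p(x)\to p_0(0)$ and $x_*+g(x)\sim Ax^\nu$. The bound on $T_2'$ then gives

$$\sigma^2=b^2p_0(0)\int_0^{x_0}T_2(Ax^\nu)\,dx+o(Z).$$

For $\nu=1/2$ the integral equals $A^{-2}\Psi+O(1)$, and $Z\asymp\ln\ell^{-2}$. For $\nu>1/2$ it equals $A^{-1/\nu}M+O(1)$, and $Z\asymp M$. With (17), this proves (ii) and (iii). ∎

The scaling functions are not monotone in the noise. They first rise, because weak noise prolongs the passage, as in noise-enhanced stability [18].

**Lemma 5.** For $0<\kappa<\sqrt{2/\pi}$ and $y\ge0$, $T_2(y;1,\kappa)>T_2(y;1,0)$. Hence $M(1,\kappa)>M(1,0)$ and $\Psi(1,\kappa)>\Psi(1,0)$.

*Proof.* Let $m=1+y^2$. Here $B=mt-y\kappa^2t^2/2+\kappa^4t^3/12$. The inequality $e^u\ge1+u$ gives

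$$q_1\ge\frac1m+\frac{\kappa^2y}{m^3}-\frac{\kappa^4}{2m^4}.$$

Integrate from $y\ge0$ to infinity, using $\int_y^\infty m^{-4}\le\frac\pi4m(y)^{-2}$. The result is

$$T_1(y;1,\kappa)-T_1(y;1,0)\ge\frac{\kappa^2}{4m^2}\Big(1-\frac{\pi\kappa^2}2\Big)>0 .$$

Next, $\mathcal A(T_2-T_1^2)=-\kappa^2q_1^2$. This equation has only one solution that has bounded derivative and vanishes at $+\infty$. Hence $T_2-T_1^2=\kappa^2\,\mathcal T(q_1^2)\ge0$, with equality at $\kappa=0$. The claim follows. ∎

**Corollary.** Let $\nu>1/2$, $b\ne0$ and $\kappa=a/\delta^{3/4}$. Uniformly for small $\delta>0$ and $a\ge0$,

$$\frac{\sigma^2(\delta,a)}{\sigma^2(\delta,0)}=\big(1+o(1)\big)\frac{M(1,\kappa)}{M(1,0)}\asymp\big(1+\kappa^{4/3}\big)^{-(1-\frac1{2\nu})}.$$

The limiting ratio does not depend on the observable or on the noise distribution. It depends on $g$ only through ν. It exceeds 1 for $0<\kappa<\sqrt{2/\pi}$ and tends to 0 as $\kappa\to\infty$.

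This follows directly from Theorem 1(iii), (6), (17) and Lemma 5.

## 5 Phase diffusion in the Lyubimov–Zaks mapping

Return to (1), with $\delta=\rho-1/4$. Let $\bar\tau$ be the mean of $t_{n+1}-t_n$. Let $\sigma^2$ be the asymptotic variance of these increments, which is that of $\phi=-\ln x$.

Inverting the central limit theorem for $t_n$ shows that the phase at time $t$, centred and divided by $\sqrt t$, is asymptotically normal. Its limiting variance is the phase diffusion coefficient

$$D=\frac{4\pi^2\sigma^2}{\bar\tau^{\,3}} .$$

**Theorem 2.** There is a constant $D_*$ such that, as $(\delta,a)\to(0,0)$ with $\delta,a\ge0$ and $\ell>0$,

$$D=2\pi^2\,\Psi(\delta,a)+D_*+o(1).$$

In particular, (2) holds.

*Proof.* We need a rate of convergence for $p$. Apply $\mathcal L$ to the uniform density $4\cdot\mathbf 1_{[0,1/4]}$. Before the noise is added, the sum of the image and its reflection is

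$$4+16\delta\ \ \text{ for }|z|<\tfrac14-\delta,\qquad 8\big(\tfrac14+\delta-|z|\big)\ \ \text{ for }\tfrac14-\delta<|z|<\tfrac14+\delta,$$

and it vanishes elsewhere. Setting $\delta=a=0$ shows that this uniform density is $p_0$.

The residual $w=\mathcal Lp_0-p_0$ has zero integral. It equals $16\delta$ for $x<\frac14-\delta-Ka$ and vanishes for $x>\frac14+\delta+Ka$. In between, its variation is bounded and $v+a=O(\delta+a)$. Hence $\mathcal N(w)=O(\delta+a)$.

Form $U$ from this $w$ by (18). By (11), Lemma 3 and $G1\le C/\ell$,

$$\sup_{[0,x_1]}|U|\le C(\delta+a),\qquad \|U\|_1\le C\,\frac{\delta+a}{\ell}\le C\ell^{1/2}.$$

The function $p_0+U$ is fixed by $\mathcal L$, so it is a multiple of $p$. Therefore $p=p_0+O(\ell^{1/2})$, both in $L^1$ and uniformly on $[0,x_1]$.

Since $\int\phi\,p_0=1+\ln4$, it follows that

$$b_\ell=-1+O(\ell^{1/2}),\qquad \bar\tau=2+O(\ell^{1/2}).$$

Here $x_*+g(x)=\sqrt x$. Lemma 1(a) gives $\int_0^{x_0}T_2(\sqrt x)\,dx=\Psi+\ln x_0+O(\ell^2)$. Equations (20) and (21) now yield $\sigma^2=4\Psi+\mathrm{const}+o(1)$. Multiplying by $4\pi^2/\bar\tau^3=\pi^2/2+O(\ell^{1/2})$ completes the proof. ∎

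Writing $D=D(\delta,a)$, we obtain three consequences.

1. For any fixed small $a>0$, $D(\delta,a)$ stays bounded as $\delta\to0$, whereas $D(\delta,0)\to\infty$. The suppression factor is unbounded.
2. For $a=\delta^\beta$ with $\beta>0$, the ratio $D(\delta,a)/D(\delta,0)$ tends to $\min(1,4\beta/3)$.
3. For $a=\kappa\delta^{3/4}$ with κ fixed,
$$D(\delta,a)-D(\delta,0)\to2\pi^2\big[\Psi(1,\kappa)-\Psi(1,0)\big].$$
This limit is positive for $0<\kappa<\sqrt{2/\pi}$. For large κ it equals $-\frac{8\pi^2}3\ln\kappa+O(1)$.

## 6 Conclusion

We have proved the regularization reported in [5] for the mapping used there, and for a class of Lorenz-type maps that contains it. The stationary density and the Lyapunov exponent change by a vanishing amount. The noise acts on the rare long epochs that dominate the fluctuations, and it shortens them from order $\delta^{-1/2}$ to order $(\delta+a^{4/3})^{-1/2}$. The resulting reduction is logarithmic for $\nu=1/2$ and follows a power law for $\nu>1/2$.

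The results also qualify the universality conjectured in [5]. For $\nu<1/2$, the change in the variance vanishes as the bifurcation is approached and the noise weakens. For $\nu>1/2$, and for mapping (1), noise increases the disorder at small $a/\delta^{3/4}$ and reduces it only when this ratio is large enough.

The theorems concern long-time fluctuations in one-dimensional maps with bounded noise and $\delta\ge0$. They do not cover the Lorenz differential equations or the averages over 20 loops also examined in [5].
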